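\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\setm}{\setminus}
\newcommand{\Np}{N^{1,p}}
\newcommand{\Nploc}{N^{1,p}_{\rm loc}}
\newcommand{\cp}{\operatorname{cap}_p}
\newcommand{\clB}{\overline{B}}
\newcommand{\CPI}{C_{\rm PI}}

\begin{document}

\title{A short proof of uniqueness for $p$-harmonic\\
Green functions on metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small {\bf Abstract.}
Bj\"orn, Bj\"orn, Eriksson-Bique and Zhou proved that $p$-harmonic Green
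functions are unique under a volume growth condition at the singularity,
in complete metric spaces with a doubling measure supporting a
$p$-Poincar\'e inequality. We give a simpler proof of their theorem in its
full generality. The logarithmic Caccioppoli inequality, applied with a radial
cutoff function, shows that the logarithm of a positive superharmonic
function, $p$-harmonic away from the singularity, is almost constant on
suitable small spheres. The quotient of two Green functions is then
constant, by comparison. The proof needs neither growth estimates for Green
functions nor information about their level sets, apart from the defining
normalization. Singularities of zero and of positive capacity are
treated together.}

\medskip
\noindent{\small \emph{Key words and phrases}:
doubling measure, logarithmic Caccioppoli inequality, metric space,
$p$-harmonic Green function, Poincar\'e inequality, uniqueness.}

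\section{Introduction}

Let $1<p<\infty$. A Green function for the $p$-Laplacian in a bounded domain
$\Om\subset\R^n$, with singularity at $x_0\in\Om$, solves
\[
  -\operatorname{div}(|\nabla u|^{p-2}\nabla u)=\delta_{x_0}
  \quad\text{in }\Om
\]
and vanishes on $\partial\Om$ in a weak sense.
On a metric measure space $(X,d,\mu)$, minimization of the $p$-energy takes
the place of the equation, and the Dirac measure is encoded by prescribing the
capacities of the superlevel sets of $u$. Such functions were first
considered in this setting by Holopainen--Shanmugalingam~\cite{HS}. We work with
the definitions of Bj\"orn--Bj\"orn--Lehrb\"ack~\cite{BBLgreen} and
Bj\"orn--Bj\"orn~\cite{BBglobal}, which are recalled in
Section~\ref{sect-Green}.

Our aim is to give a short proof of the following theorem of
Bj\"orn--Bj\"orn--Eriksson-Bique--Zhou~\cite[Theorem~1.1]{BBEZ}.
For $r>0$, write $B_r=B(x_0,r)$, $S_r=\{x\in X:d(x,x_0)=r\}$ and
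\begin{equation}\label{eq-Phi}
  \Phi(r)=\biggl(\frac{r^p}{\mu(B_r)}\biggr)^{1/(p-1)},
  \qquad
  \La(r)=\frac{1}{\Phi(r)}\int_r^1\Phi(\rho)\,\frac{d\rho}{\rho}.
\end{equation}

\begin{thm}\label{thm-unique}
Let $1<p<\infty$, and let $\mu$ be a doubling measure supporting a
$p$-Poincar\'e inequality on the complete metric space $X$.
Suppose that $x_0\in X$ satisfies
\begin{equation}\label{eq-cond}
  \limsup_{r\to0}\La(r)=\infty.
\end{equation}
Then every domain $\Om\ni x_0$, bounded or not, has at most one Green
function with singularity at $x_0$.
\end{thm}

\begin{remark}
If $\mu(B_r)$ is comparable to $r^Q$ for small $r$, then \eqref{eq-cond} holds
exactly when $p\ge Q$. See \cite[Section~5]{BBEZ} for further cases.
The condition cannot simply be omitted, as shown by the
examples of nonuniqueness in \cite[Section~6]{BBEZ}.
\end{remark}

We deduce Theorem~\ref{thm-unique} from the following local estimate. It involves
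no boundary condition and no normalization.

\begin{thm}\label{thm-osc}
Let $p$, $X$ and $\mu$ be as in Theorem~\ref{thm-unique}, and let $\la$ be the
dilation constant in the Poincar\'e inequality. Let $\Om$ be open and
$B_R\Subset\Om$, where $0<R\le1$. If $u>0$ is superharmonic in $\Om$ and
$p$-harmonic in $\Om\setm\{x_0\}$, then
\begin{equation}\label{eq-osc}
  |{\log u(x)-\log u(y)}|\le \frac{C}{\La(r)^{1-1/p}}
  \quad\text{whenever } x,y\in S_r \text{ and } 0<r<\frac{R}{4\la}.
\end{equation}
Here $C$ depends only on $p$, $R$ and the doubling and Poincar\'e constants.
\end{thm}

Uniqueness in unweighted $\R^n$ is due to Kichenassamy--V\'eron~\cite{KV}.
Holopainen~\cite{Ho} treated $n$-dimensional Riemannian manifolds with $p=n$, and
Bonk--Capogna--Zhou~\cite{BCZ} Ahlfors $Q$-regular spaces with $p=Q$, in both cases
for regular relatively compact domains. Recently Garofalo~\cite{Ga} proved
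uniqueness of fundamental solutions on Carnot groups of homogeneous
dimension $Q>p$. There \eqref{eq-cond} fails, and his argument relies on the equation
and its monotonicity.

The proof of Theorem~\ref{thm-unique} in \cite{BBEZ} refers to
\cite{BBglobal} and \cite{BBLgreen} when $\{x_0\}$ has positive capacity.
In the remaining case it determines the exact asymptotics of Green
functions on a sequence of spheres, in terms of capacities of annuli. This uses
the capacity and energy identities for level sets from \cite{BBglobal} and
\cite{BBLgreen}, the connectedness of superlevel sets, an oscillation lemma
based on an iterated Harnack inequality, and the pointwise growth estimate
for Green functions from Bj\"orn--Bj\"orn--Lehrb\"ack~\cite{BBLint}.

These steps become unnecessary if one estimates $\log u$ instead of $u$.
The energy of $\log u$ in a ball is at most a constant times that of
any cutoff function for the ball, regardless of the size of $u$, and
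\eqref{eq-cond} provides cutoff functions with small energy.
For Green functions, the exponent $1-1/p$ in \eqref{eq-osc} is weaker than the
exponent $1$ found in the proof of \cite[Lemma~5.1]{BBEZ}, but any positive
exponent suffices for uniqueness. The only results about $p$-harmonic and
superharmonic functions that we quote are the three textbook facts in
Theorem~\ref{thm-standard}.

The individual tools are well known. The logarithmic estimate, and its use
together with the Poincar\'e inequality, go back to Moser~\cite{Mo}. Testing
it with functions of small energy is a classical way of proving Liouville
theorems, and radial test functions give the usual upper bounds for capacities
of annuli; cf.\ Heinonen--Kilpel\"ainen--Martio~\cite{HKM},
Holopainen--Koskela~\cite{HK} and \cite{BBLint}. From \cite{BBEZ} we keep the plan
of controlling the oscillation on spheres by the Poincar\'e inequality and
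interior regularity, and then comparing Perron solutions outside the spheres.
Showing first that the quotient is constant, and only then identifying the
constant, is also the order followed in \cite{Ga}.

Section~\ref{sect-ug} fixes the notation. In Section~\ref{sect-pharm} we
state the quoted facts and prove two lemmas about logarithms.
Green functions are defined in Section~\ref{sect-Green}, and
Section~\ref{sect-unique} contains the proofs of Theorems~\ref{thm-osc}
and~\ref{thm-unique}.

\section{Upper gradients and Newtonian spaces}\label{sect-ug}

\emph{Throughout, $1<p<\infty$ and $(X,d)$ is a metric space with at least two
points. It carries a complete Borel measure $\mu$ which is positive and finite on
balls.}

\medskip

The material in this section can be found in Bj\"orn--Bj\"orn~\cite{BBbook}.
Balls are open, $tB(x,r)=B(x,tr)$, and $\clB$ is the closure of $B$.
A \emph{domain} is a connected nonempty open set, and $E\Subset G$ means that $E$ has
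compact closure contained in $G$.

A measurable $g\ge0$ is a \emph{$p$-weak upper gradient} of $f$ if
$|f(x)-f(y)|\le\int_\gamma g\,ds$ for all nonconstant rectifiable curves
$\gamma$, with endpoints $x$ and $y$, outside a family of zero $p$-modulus.
For open $G$, the \emph{Newtonian space} $\Np(G)$ consists of the everywhere defined
functions $f\in L^p(G)$ having such a $g\in L^p(G)$. Its local version is $\Nploc(G)$,
and $\Np_0(G)$ consists of the functions in $\Np(X)$ that vanish outside $G$.

Each $f\in\Nploc(G)$ has an a.e.\ minimal $p$-weak upper gradient $g_f$, which
vanishes a.e.\ on every set where $f$ is constant. If $F$ is $C^1$ with bounded
derivatives on a rectangle containing the range of $(f_1,f_2)$, then the ordinary
chain rule along curves gives
\begin{equation}\label{eq-chain}
  g_{F(f_1,f_2)}\le|\partial_1F(f_1,f_2)|\,g_{f_1}
  +|\partial_2F(f_1,f_2)|\,g_{f_2}\quad\text{a.e.}
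\end{equation}

Capacities occur only in definitions. The \emph{Sobolev capacity} $C_p(E)$ is the
infimum of $\int_X(|f|^p+g_f^p)\,d\mu$ over $f\in\Np(X)$ with $f\ge1$ on $E$.
For bounded $E\subset G$, the \emph{condenser capacity} $\cp(E,G)$ is the infimum of
$\int_G g_f^p\,d\mu$ over $f\in\Np_0(G)$ with $f=1$ on $E$. For unbounded $E$, it is the
limit of $\cp(E\cap jB,G)$ as $j\to\infty$, where $B$ is any ball.

We call $\mu$ \emph{doubling} if $\mu(2B)\le C_\mu\mu(B)$ for all balls $B$.
It supports a \emph{$p$-Poincar\'e inequality} if there are $\CPI>0$ and
$\la\ge1$ such that
\begin{equation}\label{eq-PI}
  \fint_B|f-f_B|\,d\mu\le\CPI\,r\biggl(\fint_{\la B}g_f^p\,d\mu\biggr)^{1/p}
\end{equation}
for all balls $B=B(x,r)$ and all $f\in\Nploc(X)$, where
$f_B=\fint_Bf\,d\mu$ is the mean value of $f$ over $B$. Multiplying by a Lipschitz cutoff
function shows that \eqref{eq-PI} then also applies to $f\in\Nploc(G)$ when
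$\la B\Subset G$.

We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on $p$, $C_\mu$,
$\CPI$ and $\la$. In Section~\ref{sect-unique}, $C$ may also depend on the fixed
radius $R$.

\section{\texorpdfstring{$p$}{p}-harmonic and superharmonic functions}
\label{sect-pharm}

\emph{For the rest of the paper, $X$ is complete and $\mu$ is doubling and supports a
$p$-Poincar\'e inequality. The sets $G$ and $\Om$ are nonempty and open.}

\medskip

Such a space is connected, and its closed bounded subsets are compact, see
\cite[Proposition~3.1 and Theorem~4.32]{BBbook}.

A function $w\in\Nploc(G)$ is a \emph{superminimizer} in $G$ if
\begin{equation}\label{eq-supermin}
  \int_{\varphi\ne0}g_w^p\,d\mu\le\int_{\varphi\ne0}g_{w+\varphi}^p\,d\mu
\end{equation}
for all nonnegative $\varphi\in\Np_0(G)$. It is \emph{$p$-harmonic} if it is
real-valued and continuous, and \eqref{eq-supermin} holds for all
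$\varphi\in\Np_0(G)$.

\begin{deff}
Let $u:G\to(-\infty,\infty]$ be lower semicontinuous and finite somewhere in each
component of $G$. We call $u$ \emph{superharmonic} if the following comparison property
holds for all nonempty open $V\Subset G$ with $C_p(X\setm V)>0$: whenever
$h\in C(\overline V)$ is $p$-harmonic in $V$ and $h\le u$ on $\partial V$,
we have $h\le u$ in $V$.
\end{deff}

All three classes are preserved by adding constants and multiplying by
positive constants.

\begin{thm}\label{thm-standard}
There is $A>1$, depending only on $p$, $C_\mu$, $\CPI$ and $\la$, such that
the following hold.
\begin{enumerate}
\item[\textup{(a)}] \textup{(Harnack's inequality)}
If $h>0$ is $p$-harmonic in $50\la B$, then $\sup_Bh\le A\inf_Bh$.
\item[\textup{(b)}] \textup{(Local boundedness)}
If $h$ is $p$-harmonic in $50\la B$ and $x$ is the centre of $B$, then
$|h(x)|\le A\fint_B|h|\,d\mu$.
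\item[\textup{(c)}] If $u$ is superharmonic in $G$ and $k\in\R$, then $\min\{u,k\}$ is a
superminimizer in $G$.
\end{enumerate}
\end{thm}

Parts (a) and (b) are due to Kinnunen--Shanmugalingam~\cite{KS}. For (a) in this form,
see \cite[Theorem~8.12]{BBbook}. Part (b) is De Giorgi's supremum estimate
with exponent $1$, applied to $\pm h$, see \cite[Section~4]{KS} or
\cite[Chapter~8]{BBbook}. For (c), see Kinnunen--Martio~\cite[Section~7]{KM} or
\cite[Chapter~9]{BBbook}. The definitions of superharmonicity used there agree with the one
above, by \cite[Theorem~14.10]{BBbook}.

We first transfer (b) from $h$ to $\log h$.

\begin{lem}\label{lem-mean}
Let $h>0$ be $p$-harmonic in $50\la B$, where $B$ has centre $x$. Then
\[
  |{\log h(x)-c}|\lesssim\fint_B|{\log h-c}|\,d\mu
  \quad\text{for every } c\in\R.
\]
\end{lem}

\begin{proof}
After multiplying $h$ by a constant and changing $c$ accordingly, we have $h(x)=1$.
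By Harnack's inequality, $|{\log h}|\le a:=\log A$ in $B$.
If $|c|\ge2a$, then $|c|\le2|{\log h-c}|$ in $B$ and we are done.
Otherwise we use that $\exp$ is biLipschitz on $[-2a,2a]$, and apply
Theorem~\ref{thm-standard}(b) to $h-e^c$, to get
\[
  |c|\lesssim|h(x)-e^c|\lesssim\fint_B|h-e^c|\,d\mu
  \lesssim\fint_B|{\log h-c}|\,d\mu.\qedhere
\]
\end{proof}

The second lemma is the logarithmic Caccioppoli inequality. It is standard
(see \cite[Chapter~8]{BBbook}), and we recall the usual proof for completeness.

\begin{lem}\label{lem-Cacc}
Let $w$ be a bounded superminimizer in $G$ with $\inf_Gw>0$, and let
$\eta:X\to[0,1]$ be Lipschitz with compact support in $G$. Then, with
$p'=p/(p-1)$,
\[
  \int_G\eta^pg_{\log w}^p\,d\mu\le(p')^p\int_Gg_\eta^p\,d\mu.
\]
\end{lem}

\begin{proof}
We may assume that $w\ge1$, so that $\theta:=(\eta/w)^p\in[0,1]$.
Let $\varphi=\eta^pw^{1-p}/(p-1)\in\Np_0(G)$.
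By \eqref{eq-chain} and the convexity of $t\mapsto t^p$, we have a.e.\ in
$\{\eta>0\}=\{\varphi\ne0\}$,
\[
  g_{w+\varphi}^p
  \le\biggl((1-\theta)g_w+\theta\,\frac{p'wg_\eta}{\eta}\biggr)^p
  \le(1-\theta)g_w^p+(p')^pg_\eta^p.
\]
Insert this into \eqref{eq-supermin} and subtract the finite integral of
$(1-\theta)g_w^p$ over $\{\eta>0\}$. The result is
$\int_G\theta g_w^p\,d\mu\le(p')^p\int_Gg_\eta^p\,d\mu$, and it remains to note that
$g_{\log w}\le g_w/w$ a.e.
\end{proof}

\section{Singular and Green functions}\label{sect-Green}

Boundary values will be understood in the Perron sense. Let
$\partial^*G=\partial G$ for bounded $G$, and
$\partial^*G=\partial G\cup\{\infty\}$ for unbounded $G$, where $\infty$ is the point at
infinity of $X$. Given $f:\partial^*G\to[-\infty,\infty]$, let $\overline P_Gf$
be the pointwise infimum of all superharmonic functions $\psi$ in $G$ which are
bounded from below and satisfy
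\[
  \liminf_{G\ni y\to x}\psi(y)\ge f(x)\quad\text{for every }x\in\partial^*G.
\]
When $\overline P_Gf=-\overline P_G(-f)$, this function is the
\emph{Perron solution} $P_Gf$. It is immediate from the definition that
\begin{equation}\label{eq-Perron}
  \overline P_Gf_1\le\overline P_Gf_2\ \text{ if } f_1\le f_2,
  \qquad\text{and}\qquad
  \overline P_G(af)=a\overline P_Gf\ \text{ if } a>0.
\end{equation}

\begin{deff}\label{deff-Green}
(\cite{BBglobal}, \cite[Definitions~4.4 and~4.5]{BBEZ})
Let $x_0$ be a point in a domain $\Om$. Let $u:\Om\to(0,\infty]$, and extend $u$ by
zero to $X\setm\Om$ and to $\infty$. We call $u$ a \emph{singular function} in $\Om$
with singularity at $x_0$ if
\begin{enumerate}
\item[(i)] $u$ is superharmonic in $\Om$ and $p$-harmonic in $\Om\setm\{x_0\}$;
\item[(ii)] $\sup_\Om u=u(x_0)$ and $\inf_\Om u=0$;
\item[(iii)] $u=P_{\Om\setm\clB_r}u$ in $\Om\setm\clB_r$ for every ball
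$B_r\Subset\Om$.
\end{enumerate}
It is a \emph{Green function} if moreover
\begin{equation}\label{eq-norm}
  \cp(\{x\in\Om:u(x)\ge t\},\Om)=t^{1-p}\quad\text{for }0<t<u(x_0).
\end{equation}
\end{deff}

For bounded $\Om$, this is equivalent to the definition with Sobolev boundary values in
\cite{BBLgreen}, by \cite[Proposition~9.2]{BBglobal}.
As $X$ is connected, $x_0$ is not isolated. Lower semicontinuity and (ii) therefore give
\begin{equation}\label{eq-limit}
  u(x_0)=\lim_{x\to x_0}u(x).
\end{equation}

\section{Uniqueness of Green functions}\label{sect-unique}

\begin{proof}[Proof of Theorem~\ref{thm-osc}]
Fix $0<r<R/(4\la)$ with $S_r\ne\emptyset$. We begin by constructing a cutoff function.
Let $\rho_j=2^{j+1}\la r$, $j\ge0$, and let $N\ge1$ be the largest integer with
$\rho_N<R$. Put
\[
  \eta_j=\min\biggl\{1,\biggl(2-\frac{2d(\,\cdot\,,x_0)}{\rho_j}\biggr)_+\biggr\},
  \qquad
  \sigma=\sum_{j=1}^N\Phi(\rho_j),
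  \qquad
  \eta=\frac1\sigma\sum_{j=1}^N\Phi(\rho_j)\eta_j.
\]
Then $\eta:X\to[0,1]$ is Lipschitz, has compact support in $B_R$ and equals $1$ in
$B_{2\la r}$. Moreover, $g_{\eta_j}\le2/\rho_j$ a.e., and $g_{\eta_j}=0$ a.e.\ outside
$B_{\rho_j}\setm B_{\rho_{j-1}}$. These annuli are disjoint and
$\mu(B_\rho)/\rho^p=\Phi(\rho)^{1-p}$, so
\begin{equation}\label{eq-eta}
  \int_Xg_\eta^p\,d\mu
  \le\frac{2^p}{\sigma^p}\sum_{j=1}^N\Phi(\rho_j)^p\,
     \frac{\mu(B_{\rho_j})}{\rho_j^p}
  =2^p\sigma^{1-p}.
\end{equation}
The points $\rho_1,\dots,\rho_N$ divide $[r,1]$ into intervals, each with ratio of
endpoints at most $\max\{4\la,2/R\}$. By doubling, the integral of
$\Phi(\rho)/\rho$ over such an interval is comparable to the value of $\Phi$ at either
endpoint. Hence
\begin{equation}\label{eq-sigma}
  \Phi(r)\La(r)=\int_r^1\Phi(\rho)\,\frac{d\rho}{\rho}\lesssim\sigma.
\end{equation}

Next, let $k$ be the maximum of $u$ on the compact set
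$K=\{z:r/2\le d(z,x_0)\le2r\}$, where $u$ is continuous, and let $w=\min\{u,k\}$.
Since $u$ is positive and lower semicontinuous on $\clB_R$, we have $\inf_{B_R}w>0$.
By Theorem~\ref{thm-standard}(c), we can apply Lemma~\ref{lem-Cacc} to $w$ in $B_R$.
With $c=(\log w)_{B_{2r}}$, the Poincar\'e inequality, that lemma,
\eqref{eq-eta} and \eqref{eq-sigma} give
\begin{equation}\label{eq-mean-osc}
  \biggl(\fint_{B_{2r}}|{\log w-c}|\,d\mu\biggr)^p
  \lesssim\Phi(r)^{p-1}\int_{B_{2\la r}}g_{\log w}^p\,d\mu
  \lesssim\biggl(\frac{\Phi(r)}{\sigma}\biggr)^{p-1}
  \lesssim\La(r)^{1-p}.
\end{equation}

Finally, let $x\in S_r$ and $B=B(x,r/(50\la))$. Then $u$ is $p$-harmonic in
$50\la B\subset B_{2r}\setm\{x_0\}$, and $u=w$ in $B\subset K$.
Also $\mu(B_{2r})\le\mu(B(x,3r))\lesssim\mu(B)$.
Thus, by Lemma~\ref{lem-mean} and \eqref{eq-mean-osc},
\[
  |{\log u(x)-c}|\lesssim\fint_B|{\log w-c}|\,d\mu
  \lesssim\fint_{B_{2r}}|{\log w-c}|\,d\mu\lesssim\frac{1}{\La(r)^{1-1/p}}.
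\]
As $c$ is the same for all $x\in S_r$, this proves \eqref{eq-osc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-unique}]
Let $u$ and $v$ be Green functions in $\Om$ with singularity at $x_0$.
Fix $0<R\le1$ with $B_R\Subset\Om$, and two points $x,y\in\Om\setm\{x_0\}$.
Let
\[
  0<r<\min\{R/(4\la),d(x,x_0),d(y,x_0)\}.
\]
The compact set $S_r$ is nonempty because $X$ is connected. Let $m$ and $M$ be the
minimum and maximum of $u/v$ on $S_r$.
Every point of $\partial^*(\Om\setm\clB_r)$ lies either in $S_r$ or outside $\Om$,
where $u=v=0$. Hence $mv\le u\le Mv$ on this boundary. By
Definition~\ref{deff-Green}(iii) and \eqref{eq-Perron}, the same inequalities hold in
$\Om\setm\clB_r$. Theorem~\ref{thm-osc}, applied to $u$ and to $v$, now yields
\[
  \biggl|\log\frac{u(x)}{v(x)}-\log\frac{u(y)}{v(y)}\biggr|
  \le\log\frac Mm\lesssim\frac{1}{\La(r)^{1-1/p}}.
\]
By \eqref{eq-cond}, the right-hand side tends to $0$ along a sequence $r\to0$.
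Therefore $u=av$ in $\Om\setm\{x_0\}$ for some constant $a>0$, and by
\eqref{eq-limit} also at $x_0$.

For $0<t<u(x_0)$, the sets $\{u\ge t\}$ and $\{v\ge t/a\}$ coincide, so
\eqref{eq-norm} gives $t^{1-p}=(t/a)^{1-p}$. Thus $a=1$ and $u=v$.
\end{proof}

\end{document}
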